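\documentclass[]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarkintro}{Remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\obra}[3]{{\sc #1} {\em #2}. {#3}.}

\title{Finite orbits in dimension two and the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that the eigenvalues of two-dimensional biholomorphisms with finite orbits are exactly the roots of unity and the irrational multipliers that do not satisfy the Brjuno condition.
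\end{abstract}

\section{Introduction}

Let $F\in\Diff(\C^n,0)$ be a germ of biholomorphism. We say that $F$ has \emph{finite orbits} if there is a neighborhood $\mathcal U$ of the origin such that every point of $\mathcal U$ either is periodic or leaves $\mathcal U$ both under iteration of $F$ and under iteration of $F^{-1}$. In dimension one, Mattei and Moussu \cite{Mat-M} proved that this happens only if $F$ has finite order. This is the dynamical ingredient of their topological characterization of the plane foliations with a holomorphic first integral.

In dimension two, a germ with finite orbits can have infinite order, as the map $(x,y)\mapsto(x+y^2,y)$ shows; see \cite{Reb-R} for less elementary examples. The general theory is due to Lisboa and Rib\'on \cite{Lis-R}. They proved that some iterate of such a germ has a curve of fixed points, that both eigenvalues of its linear part have modulus one and that at least one of them is a root of unity. They also discovered that the other one need not be a root of unity, which raises the problem of determining the numbers that occur.

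Write $\lambda=e^{2\pi i\alpha}$, with $\alpha$ irrational, and let $p_n/q_n$ be the convergents of $\alpha$. The examples in \cite{Lis-R} have eigenvalues $\lambda$ and $1$, where $\lambda$ satisfies the Cremer condition
\begin{equation}\label{eq:cremer}
\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}=+\infty.
\end{equation}
On the other hand, it follows from a theorem of P\"oschel \cite{Pos} that $\lambda$ cannot occur if it satisfies the Brjuno condition
\begin{equation}\label{eq:brjuno}
\sum_{n\ge0}\frac{\log q_{n+1}}{q_n}<+\infty.
\end{equation}
These results do not cover the numbers for which the series in \eqref{eq:brjuno} diverges and has bounded terms.

Our main result closes this gap. It also shows that all the possible eigenvalues are realized in a single family of rational maps.

\begin{theoremintro}\label{th:eigenvalues}
Given $\lambda\in\C^*$, the following assertions are equivalent:
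\begin{enumerate}[1)]
\item\label{item:some} $\lambda$ is an eigenvalue of the linear part of some $F\in\Diff(\C^2,0)$ with finite orbits.
\item\label{item:arith} Either $\lambda$ is a root of unity, or $\lambda=e^{2\pi i\alpha}$ where $\alpha\in\R$ is irrational and does not satisfy condition \eqref{eq:brjuno}.
\item\label{item:family} The germ
$$F_\lambda(x,y)=\left(\lambda x+x^2,\ y+\frac{x(1+y)}{\lambda+x}\right)$$
has finite orbits.
\end{enumerate}
Moreover, if they hold then there is a neighborhood $\mathcal U$ of the origin such that every point of $\mathcal U$ outside the fixed curve $\{x=0\}$ leaves $\mathcal U$ under iteration of $F_\lambda$ and under iteration of $F_\lambda^{-1}$.
\end{theoremintro}

The implication \ref{item:some})$\Rightarrow$\ref{item:arith}) is a consequence of \cite{Lis-R} and \cite{Pos}; what is new is its converse. The maps $F_\lambda$ are a particular case of the following construction. Given $f\in\Diff(\C,0)$, we define
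\begin{equation}\label{eq:lift}
\widehat f(x,y)=\left(f(x),\ (1+y)\frac{xf'(x)}{f(x)}-1\right).
\end{equation}
This is the tangent map $(x,v)\mapsto(f(x),f'(x)v)$ written in the blow-up chart $v=x(1+y)$. It fixes the curve $\{x=0\}$ pointwise and its eigenvalues are $f'(0)$ and $1$.

\begin{theoremintro}\label{th:lift}
Let $f\in\Diff(\C,0)$ be a germ of infinite order with $|f'(0)|=1$. Then $\widehat f$ has finite orbits if and only if $f$ is not analytically linearizable.
\end{theoremintro}

A non-linearizable germ $f$ with irrational multiplier has nontrivial invariant continua in every neighborhood of the origin, namely the hedgehogs of P\'erez-Marco \cite{Per}. To prove Theorem~\ref{th:lift} we have to show that the second coordinate escapes over every nonzero point of these sets, and not only over a generic one. This is a consequence of our last result, which says that a single orbit can force linearizability.

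\begin{theoremintro}\label{th:oneorbit}
Let $f\in\Diff(\C,0)$ be such that $f'(0)=e^{2\pi i\alpha}$, with $\alpha\in\R$ irrational. There exists $r>0$ with the following property: if there is a non-periodic point $x$ such that
\begin{equation}\label{eq:hypothesis}
0<|f^j(x)|<r\quad\text{ and }\quad \left|\frac{x\,(f^j)'(x)}{f^j(x)}-1\right|<10^{-3}\quad\text{ for all }j\ge0,
\end{equation}
then $f$ is analytically linearizable.
\end{theoremintro}

Theorem~\ref{th:oneorbit} is in the spirit of Herman's criterion \cite{Her}, according to which a circle diffeomorphism is $C^1$ conjugate to a rotation if the derivatives of its iterates are bounded. In our setting there is no invariant circle, and the proof consists in building from the orbit a sequence of closed curves around the origin that are almost invariant. The use of closest returns and of cross-ratio type estimates comes from the theory of circle diffeomorphisms \cite{Her,Yoc1}, and the idea of combining almost invariant curves with the maximum principle is due to P\'erez-Marco \cite{Per2}. We do not use any result from these works: the proof of Theorem~\ref{th:oneorbit} is elementary and self-contained.

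\begin{remarkintro}
To see why the first component of our examples has to be nonlinear, consider a map $F(x,y)=(\lambda x,y+\sum_{m\ge1}a_mx^m)$, where $\lambda=e^{2\pi i\alpha}$ and $\alpha$ is irrational. If \eqref{eq:cremer} does not hold, then $|\lambda^m-1|\ge c^m$ for some $c>0$ and all $m\ge1$, so the series $b(x)=\sum_{m\ge1}a_mx^m/(\lambda^m-1)$ converges. The change of coordinates $(x,y)\mapsto(x,y-b(x))$ conjugates $F$ to $(\lambda x,y)$, which does not have finite orbits. Hence no map of this form can go beyond the Cremer condition.
\end{remarkintro}

\section{Distortion estimates along an orbit}\label{sec:distortion}

The proof of Theorem~\ref{th:oneorbit} occupies Sections~\ref{sec:distortion} to \ref{sec:linearization}. Here we pass to a logarithmic coordinate and obtain two distortion estimates for the iterates of $f$.

We fix $f$ as in Theorem~\ref{th:oneorbit}, with $0<\alpha<1$, and we set
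$$\lambda=e^{2\pi i\alpha},\quad\varepsilon=10^{-2},\quad\eta=10^{-5}.$$
We denote by $D(z,s)$ the open disc with center $z$ and radius $s$, and by $\HH$ the upper half-plane. For $r_0>0$ small, put $x=r_0e^{2\pi iz}$, with $z\in\HH$. In this coordinate $f$ is written
$$g(z)=z+\alpha+\frac1{2\pi i}\log\frac{f(x)}{\lambda x},$$
where $\log$ is the principal branch. We have $g(z+1)=g(z)+1$ and $g'(z)=xf'(x)/f(x)$. Set $L=\log g'$.

The function $g-\id-\alpha$ and its first three derivatives tend to $0$ uniformly on $\HH$ as $r_0\to0$. We can therefore fix $r_0$ so that
\begin{equation}\label{eq:small}
|g-\id-\alpha|\le\eta,\quad |g'-1|\le\eta\quad\text{ and }\quad|L'|\le\eta\quad\text{ on }\HH
\end{equation}
and, for all distinct $z,w\in\HH$,
\begin{equation}\label{eq:trapezoid}
\left|\log\frac{g(z)-g(w)}{z-w}-\frac{L(z)+L(w)}2\right|\le\eta|z-w|^2.
\end{equation}
To obtain \eqref{eq:trapezoid}, let $c$ be the midpoint of $[z,w]$. By Taylor's formula, the difference quotient differs from $g'(c)$ by at most $\sup|g'''|\,|z-w|^2$, and $(L(z)+L(w))/2$ differs from $\log g'(c)$ by at most $\sup|L''|\,|z-w|^2$. Since $\HH$ is convex, \eqref{eq:small} also gives
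\begin{equation}\label{eq:lipschitz}
|g(z)-g(w)-(z-w)|\le\eta|z-w|\quad\text{ for all }z,w\in\HH.
\end{equation}
In particular $g$ is injective, and so is the map that it induces modulo $\Z$.

We denote $S_j=\sum_{l=0}^{j-1}L\circ g^l$, so that $(g^j)'=e^{S_j}$ wherever $g^j$ is defined, and we consider the set
$$T=\left\{z\in\HH:\ \im g^m(z)\ge20\ \text{ and }\ |S_j(g^m(z))|\le\varepsilon\ \text{ for all }j,m\ge0\right\}.$$
It is closed, and it satisfies $T+1=T$ and $g(T)\subset T$.

\begin{remark}\label{rk:inT}
Set $r=r_0e^{-40\pi}$. If $x=r_0e^{2\pi iz}$ satisfies \eqref{eq:hypothesis}, then $z\in T$. Indeed, we have $\im g^j(z)>20$ and $|e^{S_j(z)}-1|<10^{-3}$ for all $j$. Since $S_0=0$ and $|S_{j+1}(z)-S_j(z)|\le2\eta$, the number $S_j(z)$ is the principal logarithm of $e^{S_j(z)}$, so $|S_j(z)|\le\varepsilon/2$. It remains to note that $S_j\circ g^m=S_{j+m}-S_m$.
\end{remark}

Given $N\ge0$, we say that a point $z\in\HH$ is \emph{$N$-controlled} if, for every integer $0\le j\le N$, the point $g^j(z)$ is defined and
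$$\im g^j(z)\ge1,\qquad |(g^j)'(z)-1|\le3\varepsilon.$$
A set is $N$-controlled if all its points are. If $z$ and $w$ belong to an $N$-controlled disc, integration along $[z,w]$ gives
\begin{equation}\label{eq:controlled}
|g^j(z)-g^j(w)-(z-w)|\le3\varepsilon|z-w|\quad\text{ for }0\le j\le N.
\end{equation}

\begin{lemma}\label{lem:disc}
If $z\in T$ and $0<s\le1$, then the disc $D(z,10s)$ is $(2/s)$-controlled.
\end{lemma}
\begin{proof}
The disc is clearly $0$-controlled. Assume that it is $(j-1)$-controlled, with $1\le j\le2/s$, and take $w\in D(z,10s)$. By \eqref{eq:controlled} we have $|g^l(w)-g^l(z)|\le11s$ for $l<j$, so \eqref{eq:small} gives
$$|S_j(w)|\le|S_j(z)|+11js\eta\le\varepsilon+22\eta\le2\varepsilon.$$
Hence $|(g^j)'-1|\le3\varepsilon$ on the disc. It follows that $|g^j(w)-g^j(z)|\le11s$, and therefore $\im g^j(w)\ge1$.
\end{proof}

Lemma~\ref{lem:disc} compares two orbits at distance $\delta$ during a time of order $1/\delta$. When both orbits lie in $T$, the comparison holds during a time of order $1/\delta^2$.

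\begin{lemma}\label{lem:pair}
Let $I$ be an interval of integers containing $0$, and let $(z_j)_{j\in I}$ and $(w_j)_{j\in I}$ be orbits of $g$ contained in $T$, with $\delta=|z_0-w_0|>0$. Then
$$|(z_j-w_j)-(z_0-w_0)|\le3\varepsilon\delta\quad\text{ for all }j\in I\text{ with }|j|\le100/\delta^2.$$
\end{lemma}
\begin{proof}
Set $\Delta_j=z_j-w_j$. We argue by induction on $|j|$. By the inductive hypothesis and \eqref{eq:lipschitz}, we have $|\Delta_l|\le2\delta$ for every $l$ between $0$ and $j$, both included. We add the inequalities \eqref{eq:trapezoid} for the $|j|$ steps between these two indices. The corresponding sums of $L$ along each of the two orbits are bounded by $\varepsilon$, by the definition of $T$. Hence $\Delta_j=\Delta_0e^\sigma$, where
$$|\sigma|\le\varepsilon+4\eta|j|\delta^2\le\varepsilon+400\eta\le2\varepsilon,$$
and so $|\Delta_j-\Delta_0|\le3\varepsilon\delta$.
\end{proof}

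We call \emph{loop} any path $\gamma$ in $\HH$ that joins a point $w$ to $w\pm1$. Its projection to the $x$-plane is a closed curve with index $\pm1$ around the origin. Let $B_\gamma$ be the connected component of the complement of this curve that contains the origin, and let $V_\gamma\subset\HH$ be the preimage of $B_\gamma$. Note that $V_\gamma$ contains the half-plane $\{\im z>\max_\gamma\im\}$.

\begin{lemma}\label{lem:maximum}
Let $\gamma$ be a loop such that $g^j$ is defined and $\im g^j\ge1$ on $\gamma$ for $0\le j\le N$. Then the same is true on $V_\gamma$, and the following assertions hold:
\begin{enumerate}[a)]
\item If $j\le N$, $c\in\C$ and $|g^j-\id-c|\le\kappa$ on $\gamma$, then $|j\alpha-c|\le\kappa$.
\item If $\gamma$ is $N$-controlled, then so is $V_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The domain $B_\gamma$ is bounded, and $|f^j|\le r_0e^{-2\pi}$ on its boundary for $j\le N$. By induction on $j$ and the maximum principle, $f^j$ is holomorphic in a neighborhood of $\overline{B_\gamma}$ and satisfies the same bound on $B_\gamma$. Since $f$ has no zeros in $\{0<|x|<r_0\}$, this is the first assertion. The functions $g^j-\id$ and $(g^j)'$ are $1$-periodic and tend respectively to $j\alpha$ and $1$ as $\im z\to+\infty$. They are therefore holomorphic functions of $x\in B_\gamma$, with these values at the origin, and a) and b) follow from the maximum principle.
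\end{proof}

\section{Approximate invariant curves}\label{sec:curves}

Let $p_n/q_n$, $n\ge-1$, be the convergents of $\alpha$, where $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. Set $\ell_n=q_n\alpha-p_n$ and $s_n=|\ell_n|$. We will use the standard relations
$$q_n\le q_{n+1},\qquad 0<s_{n+1}<s_n\le1/q_{n+1},\qquad q_np_{n+1}-q_{n+1}p_n=\pm1.$$
We define
$$d_n(z)=g^{q_n}(z)-z-p_n\quad\text{ and }\quad E_n(z)=\max_{k\in\{n,n+1\}}|d_k(z)-\ell_k|.$$
Thus $E_n(z)$ measures how far two consecutive closest returns of $z$ are from those of the rotation. These functions are $1$-periodic and continuous, they are defined in a neighborhood of $T$ and for $\im z$ large, and $E_n(z)\to0$ as $\im z\to+\infty$. Since $g$ commutes with integer translations, we have
\begin{equation}\label{eq:commutation}
d_n(g^j(z))=g^j(z+d_n(z))-g^j(z).
\end{equation}

In this section we show that a bound on $E_n$ at one point produces a loop through that point, and that the loop in turn improves the bound.

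\begin{proposition}\label{pro:loop}
Let $n\ge-1$ and $w\in\HH$. Assume that the disc $D(w,5s_n)$ is $2q_{n+1}$-controlled and that $E_n(w)\le s_n$. Then the following assertions hold:
\begin{enumerate}[1)]
\item There is a loop $\gamma$ starting at $w$, of length at most $5$, which is contained in the integer translates of the sets $g^j\bigl(\overline{D(w,2s_n)}\bigr)$, $0\le j<q_{n+1}$. In particular, $\im g^l\ge1$ on $\gamma$ for $0\le l\le q_{n+1}$.
\item $E_n(w)\le s_n/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $s=s_n$ and $w_j=g^j(w)$. For $k\in\{n,n+1\}$ we have $|d_k(w)|\le2s$, and the arc
$$\sigma_{k,j}=g^j\bigl([w,w+d_k(w)]\bigr),\qquad 0\le j<q_{n+1},$$
joins $w_j$ to $w_{j+q_k}-p_k$ and has length at most $2(1+3\varepsilon)s$.

We move along the indices $0\le j<q_n+q_{n+1}$, starting at $j=0$, in the following way. If $j<q_{n+1}$, we go from $j$ to $j+q_n$ along $\sigma_{n,j}$. Otherwise, we go from $j$ to $j-q_{n+1}$ along the reverse of $\sigma_{n+1,j-q_{n+1}}$. Each arc is translated by an integer so as to obtain a continuous path. Every move adds $q_n$ to the index modulo $q_n+q_{n+1}$, so after $q_n+q_{n+1}$ moves we are back at $j=0$, and necessarily $q_{n+1}$ of them were of the first type and $q_n$ of the second. The path then ends at
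$$w-q_{n+1}p_n+q_np_{n+1}=w\pm1,$$
so it is a loop $\gamma$. Its length is at most $4(1+3\varepsilon)q_{n+1}s\le5$. This proves 1).

Consider now $k\in\{n,n+1\}$ and $w'\in\overline{D(w,2s)}$. By \eqref{eq:controlled} we have $|d_k(w')-d_k(w)|\le6\varepsilon s$, so $|d_k(w')|<3s$ and $w'+d_k(w')\in D(w,5s)$. Then \eqref{eq:commutation} and \eqref{eq:controlled} give
$$|d_k(g^j(w'))-d_k(w')|\le9\varepsilon s\quad\text{ for }0\le j<q_{n+1}.$$
Therefore $|d_k-d_k(w)|\le15\varepsilon s$ on $\gamma$. By Lemma~\ref{lem:maximum}, we conclude that
$$|\ell_k-d_k(w)|\le15\varepsilon s\le s/2.\qedhere$$
\end{proof}

Since $2q_{n+1}\le2/s_n$, Lemma~\ref{lem:disc} shows that
\begin{equation}\label{eq:Tcontrolled}
D(z,10s_n)\text{ is }2q_{n+1}\text{-controlled for every }z\in T.
\end{equation}
Hence Proposition~\ref{pro:loop} applies at any point $z\in T$ with $E_n(z)\le s_n$. This has two consequences.

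\begin{lemma}\label{lem:propagation}
If $z\in T$, then $E_n(z)\le s_n$ if and only if $E_n(g(z))\le s_n$.
\end{lemma}
\begin{proof}
Assume that $E_n\le s_n$ at one of the two points. By Proposition~\ref{pro:loop}, at that point we have $E_n\le s_n/2$, and so $|d_k|\le2s_n$ for $k\in\{n,n+1\}$. By \eqref{eq:commutation} and \eqref{eq:lipschitz},
$$|d_k(g(z))-d_k(z)|\le\eta|d_k(z)|\le\frac{\eta}{1-\eta}|d_k(g(z))|.$$
In either case the left-hand side is smaller than $s_n/2$, so $E_n\le s_n$ at the other point.
\end{proof}

\begin{lemma}\label{lem:linearizable}
If there is a point $z\in T$ such that $E_n(z)\le s_n$ for all $n$, then $f$ is analytically linearizable.
\end{lemma}
\begin{proof}
For each $n$, the loop given by Proposition~\ref{pro:loop} starts at $z$ and has length at most $5$. By Lemma~\ref{lem:maximum}, the iterates $g^j$, $j\le q_{n+1}$, are defined on the half-plane $\{w:\im w>\im z+5\}$ and map it into $\HH$. This half-plane does not depend on $n$, so all the iterates of $f$ are defined and bounded by $r_0$ on a fixed disc centered at the origin. By Montel's theorem, the averages $\frac1N\sum_{j=0}^{N-1}\lambda^{-j}f^j$ have a limit point $h$, which satisfies $h(0)=0$, $h'(0)=1$ and $h\circ f=\lambda h$.
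\end{proof}

\section{The linearization theorem}\label{sec:linearization}

By Remark~\ref{rk:inT} and Lemma~\ref{lem:linearizable}, Theorem~\ref{th:oneorbit} is a consequence of the following result.

\begin{proposition}\label{pro:alllevels}
If $z_0\in T$ is not periodic modulo $\Z$, then $E_n(z_0)\le s_n$ for every $n\ge-1$.
\end{proposition}
\begin{proof}
Set $z_m=g^m(z_0)$. By Lemma~\ref{lem:propagation}, it is enough to find, for each $n$, some $m\ge0$ such that $E_n(z_m)\le s_n$. This is clear if the sequence $\im z_m$ is unbounded, so we assume that it is bounded.

Let $\Omega\subset\HH$ be the preimage of the $\omega$-limit set of $z_0$ in $\C/\Z$. It is a nonempty subset of $T$, compact modulo $\Z$, and $g:\Omega\to\Omega$ is a bijection. We fix a point $w\in\Omega$ whose imaginary part is minimal.

We argue by induction on $n$. For $n=-1$ we have $E_{-1}(z_0)\le\eta\le s_{-1}$, by \eqref{eq:small}. Take $n\ge0$ and assume that $E_{n-1}(z_0)\le s_{n-1}$. By Lemma~\ref{lem:propagation} and continuity, the same inequality holds on the orbit of $z_0$ and on $\Omega$. In particular, on both sets we have
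$$|d_n|\le s_n+s_{n-1}\le2/q_n.$$

For $z\in T$ we denote
$$\zeta_k(z)=g^{kq_n}(z)-kp_n,$$
where $k\ge0$ in general and $k\in\Z$ if $z\in\Omega$. These points belong to $T$ and satisfy $\zeta_{k+1}(z)-\zeta_k(z)=d_n(\zeta_k(z))$. Suppose that $\delta=|d_n(z)|$ satisfies $0<\delta\le2/q_n$. If $|k|\le50/\delta$ then $|k|q_n\le100/\delta^2$, so Lemma~\ref{lem:pair}, applied to the orbits of $\zeta_1(z)$ and $z$, gives
\begin{equation}\label{eq:straight}
|d_n(\zeta_k(z))-d_n(z)|\le3\varepsilon\delta\quad\text{ for }|k|\le50/\delta.
\end{equation}
Thus the points $\zeta_k(z)$ advance almost in a straight line along a distance that does not depend on $n$.

\smallskip
\emph{Step 1: we have $d_n(w)\neq0$.} Assume by contradiction that $d_n(w)=0$, and choose integer translates $a_i$ of points of the orbit of $z_0$ such that $a_i\to w$. The numbers $\delta_i=|d_n(a_i)|$ tend to $0$, and they are positive because $z_0$ is not periodic modulo $\Z$. Fix $t\in(0,1)$ and set $b_i=\zeta_{k_i}(a_i)$, where $k_i=\lfloor t/\delta_i\rfloor$. By \eqref{eq:straight}, for $i$ large we have
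$$t/2\le|b_i-a_i|\le2t\quad\text{ and }\quad|d_n(b_i)|\le2\delta_i.$$
Any limit point of the sequence $b_i$ is then a zero of $d_n$ whose distance to $w$ lies in $[t/2,2t]$. Since $t$ is arbitrary, $w$ is not an isolated zero of $d_n$.

By \eqref{eq:Tcontrolled}, the disc $D(w,10s_{n-1})$ is $2q_n$-controlled, so $d_n$ is holomorphic on it and hence vanishes identically there. By \eqref{eq:commutation}, $d_n$ also vanishes on the images of this disc by $g^j$, $0\le j<q_n$. Since $E_{n-1}(w)\le s_{n-1}$, Proposition~\ref{pro:loop} provides a loop contained in the integer translates of these images, on which $\im g^l\ge1$ for $l\le q_n$. Lemma~\ref{lem:maximum} then gives $\ell_n=0$, which is impossible because $\alpha$ is irrational.

\smallskip
\emph{Step 2: there is a loop through $w$ that stays within distance $4s_n$ of $T$.} Set $d=d_n(w)$, $\delta=|d|$ and $\zeta_k=\zeta_k(w)\in\Omega$. By the choice of $w$ we have $\im\zeta_k\ge\im w$ for all $k\in\Z$. Taking $k=1$ and $k=-1$ we obtain $\im d\ge0$ and $\im d_n(\zeta_{-1})\le0$, so \eqref{eq:straight} gives $|\im d|\le3\varepsilon\delta$. Using \eqref{eq:straight} again, we see that the numbers $\re d_n(\zeta_k)$, for $|k|\le50/\delta$, all have the same sign and have absolute value at least $\delta/2$.

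Since $\delta\le2$, it follows that the polygonal line with vertices $\zeta_k$, $|k|\le50/\delta$, is the graph $\{t+i\varphi(t)\}$ of a continuous function $\varphi$ on an interval that contains $[t_0-1,t_0+1]$, where $t_0=\re w$. The function $\varphi$ attains its minimum at $t_0$. Hence $\varphi(t+1)-\varphi(t)$ is nonpositive at $t=t_0-1$ and nonnegative at $t=t_0$, so it vanishes at some $t_1\in[t_0-1,t_0]$. The graph of $\varphi$ over $[t_1,t_1+1]$ is therefore a loop $\gamma$, and it contains $w$.

Every point of $\gamma$ is at distance at most $2\delta\le4/q_n$ from one of the vertices $\zeta_k$. By Lemma~\ref{lem:disc}, the discs $D(\zeta_k,10/q_n)$ are $q_n$-controlled, so \eqref{eq:controlled} and \eqref{eq:straight} give
$$|d_n-d|\le6\varepsilon\delta+3\varepsilon\delta=9\varepsilon\delta\quad\text{ on }\gamma.$$
By Lemma~\ref{lem:maximum} we get $|\ell_n-d|\le9\varepsilon\delta$, whence $\delta\le2s_n$. Consequently, every point of $\gamma$ is at distance at most $4s_n$ from a point of $T$.

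\smallskip
\emph{Step 3: we have $E_n(w)\le s_n/2$.} By Step 2 and \eqref{eq:Tcontrolled}, the open $5s_n$-neighborhood of $\gamma+\Z$ is $2q_{n+1}$-controlled, and by Lemma~\ref{lem:maximum} so is $V_\gamma$. Now $V_\gamma$ is the region above the periodic graph $\gamma+\Z$, so its closure $\overline{V_\gamma}$ is connected and contains $w$. A disc $D(w',5s_n)$ with $w'\in\overline{V_\gamma}$ is contained in the union of $V_\gamma$ and the neighborhood above, and hence it is $2q_{n+1}$-controlled.

Consider the set
$$A=\left\{w'\in\overline{V_\gamma}:E_n(w')\le s_n\right\}.$$
It is closed, and it contains all the points with sufficiently large imaginary part. By Proposition~\ref{pro:loop} we have $E_n\le s_n/2$ on $A$, so $A$ is also open in $\overline{V_\gamma}$. Therefore $A=\overline{V_\gamma}$, and $E_n(w)\le s_n/2$.

\smallskip
Finally, the orbit of $z_0$ accumulates at $w$ modulo $\Z$, so $E_n(z_m)\le s_n$ for some $m$. This completes the induction.
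\end{proof}

\begin{remark}
The condition in Theorem~\ref{th:oneorbit} is also necessary. If $h\circ f=\lambda h$, with $h\in\Diff(\C,0)$, and we set $\beta(x)=xh'(x)/h(x)$, then $x(f^j)'(x)/f^j(x)=\beta(x)/\beta(f^j(x))$. Since $\beta(0)=1$, every sufficiently small $x\ne0$ satisfies \eqref{eq:hypothesis}.
\end{remark}

\section{Proof of Theorems~\ref{th:eigenvalues} and \ref{th:lift}}

By the chain rule, the construction \eqref{eq:lift} satisfies $\widehat{f\circ h}=\widehat f\circ\widehat h$. In particular, the inverse of $\widehat f$ is $\widehat{f^{-1}}$. Moreover, if $(x_j,y_j)=\widehat f^{\,j}(x,y)$ and $x\neq0$, then
\begin{equation}\label{eq:iterates}
x_j=f^j(x)\quad\text{ and }\quad 1+y_j=(1+y)\,Q_j(x),\quad\text{ where }\ Q_j(x)=\frac{x\,(f^j)'(x)}{f^j(x)}.
\end{equation}

\begin{proposition}\label{pro:escape}
Let $f\in\Diff(\C,0)$ be a non-linearizable germ with $|f'(0)|=1$, and set $\mathcal U=\{|x|<r,\ |y|<10^{-4}\}$, where $r>0$ is small enough. Assume that the positive orbit under $\widehat f$ of a point $(x,y)$ with $x\neq0$ is contained in $\mathcal U$. Then $f'(0)$ is not a root of unity, and there exists $k\ge1$ such that $f^k(x)=x$ and $(f^k)'(x)=1$. In particular, $(x,y)$ is periodic.
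\end{proposition}
\begin{proof}
Since $Q_j(x)=(1+y_j)/(1+y)$, we have
\begin{equation}\label{eq:Qbound}
|Q_j(x)-1|<10^{-3}\quad\text{ for all }j\ge0.
\end{equation}

Suppose first that $f'(0)^k=1$ for some $k\ge1$. Germs of finite order are linearizable, so $f^k(x)=x+cx^{\nu+1}+O(x^{\nu+2})$ with $c\neq0$ and $\nu\ge1$. Hence
$$Q_k(x)=1+\nu cx^\nu+O(x^{\nu+1}).$$
By the Leau-Fatou flower theorem (see \cite[\S10]{Mil}), if $r$ is small enough then any orbit of $f^k$ contained in $\{0<|x|<r\}$ tends to $0$ and satisfies $j\nu c\,x_{kj}^\nu\to-1$. We can now estimate the second coordinate by an infinite product, as in \cite[Section 6]{Lop-R}. We have $|Q_k(x_{kj})|\le1-1/(2j)$ for $j$ large, so
$$Q_{kj}(x)=\prod_{l=0}^{j-1}Q_k(x_{kl})\to0\quad\text{ as }j\to\infty,$$
which contradicts \eqref{eq:Qbound}.

Therefore $f'(0)$ is not a root of unity. If $r$ is small enough, then \eqref{eq:Qbound} and Theorem~\ref{th:oneorbit} show that $f^k(x)=x$ for some $k\ge1$. Setting $\mu=(f^k)'(x)$, we have $Q_{kj}(x)=\mu^j$, so $|\mu^j-1|<10^{-3}$ for all $j\ge0$. This forces $\mu=1$, and then $(x_k,y_k)=(x,y)$ by \eqref{eq:iterates}.
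\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
If $f$ is not linearizable, Proposition~\ref{pro:escape} applied to $f$ and to $f^{-1}$ shows that $\widehat f$ has finite orbits. If $f$ is linearizable, then $\lambda=f'(0)$ is not a root of unity, because $f$ has infinite order. In this case $\widehat f$ is conjugate to $(x,y)\mapsto(\lambda x,y)$, which has infinite orbits contained in any neighborhood of the origin.
\end{proof}

To prove Theorem~\ref{th:eigenvalues} we use the following four known results.

\begin{theorem}[Lisboa-Rib\'on \cite{Lis-R}]\label{th:LR}
If $F\in\Diff(\C^2,0)$ has finite orbits, then both eigenvalues of $DF(0)$ have modulus one and at least one of them is a root of unity.
\end{theorem}

\begin{theorem}[P\"oschel \cite{Pos}]\label{th:poschel}
Let $F\in\Diff(\C^2,0)$ have diagonalizable linear part with eigenvalues $\lambda$ and $\mu$, and set
$$\omega(k)=\min_{2\le j\le k}\min\left\{|\lambda^j-\lambda|,|\lambda^j-\mu|\right\}.$$
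If $\omega(k)>0$ for all $k\ge2$ and $\sum_{\nu\ge1}2^{-\nu}\log\left(1/\omega(2^\nu)\right)<+\infty$, then there is a germ of smooth invariant analytic curve through the origin on which $F$ is analytically conjugate to $x\mapsto\lambda x$.
\end{theorem}

\begin{theorem}[Yoccoz \cite{Yoc2}]\label{th:yoccoz}
If $\alpha\in\R$ is irrational and does not satisfy \eqref{eq:brjuno}, then $e^{2\pi i\alpha}x+x^2$ is not linearizable at the origin.
\end{theorem}

\begin{theorem}[Douady \cite{Dou}]\label{th:douady}
A quadratic polynomial has at most one non-repelling cycle in $\C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:eigenvalues}]
Clearly \ref{item:family}) implies \ref{item:some}).

Assume that \ref{item:some}) holds and that $\lambda$ is not a root of unity. By Theorem~\ref{th:LR}, we have $\lambda=e^{2\pi i\alpha}$ with $\alpha\in\R$ irrational, and the other eigenvalue $\mu$ satisfies $\mu^m=1$ for some $m\ge1$. In particular, $DF(0)$ is diagonalizable. Set $\omega_0(k)=\min_{1\le j\le k}|\lambda^j-1|$, and recall from \cite{Brj} that \eqref{eq:brjuno} is equivalent to the convergence of $\sum_{\nu\ge1}2^{-\nu}\log(1/\omega_0(2^\nu))$. Since
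$$|\lambda^j-\lambda|=|\lambda^{j-1}-1|\quad\text{ and }\quad|\lambda^{mj}-1|=|\lambda^{mj}-\mu^m|\le m|\lambda^j-\mu|,$$
we have $\omega(k)\ge\omega_0(mk)/m$. Hence, if $\alpha$ satisfied \eqref{eq:brjuno}, Theorem~\ref{th:poschel} would give an invariant curve on which $F$ is an irrational rotation, and $F$ would not have finite orbits. This proves \ref{item:arith}).

Finally, assume that \ref{item:arith}) holds and set $f(x)=\lambda x+x^2$, so that $F_\lambda=\widehat f$. The germ $f$ is not linearizable. If $\lambda$ is a root of unity, this is because no iterate of $f$ is the identity; otherwise it follows from Theorem~\ref{th:yoccoz}. Moreover, the origin is a non-repelling fixed point, so by Theorem~\ref{th:douady} no other cycle of $f$ has a multiplier of modulus one. Applying Proposition~\ref{pro:escape} to $f$ and to its local inverse, we conclude that every point of $\mathcal U$ outside $\{x=0\}$ leaves $\mathcal U$ in both directions of time. This proves \ref{item:family}) and the last assertion of the theorem.
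\end{proof}

\begin{remark}
The examples can also be chosen entire. Geyer \cite{Gey} proved that, for $\alpha$ irrational, $f(x)=e^{2\pi i\alpha}xe^x$ is linearizable only if \eqref{eq:brjuno} holds. By Theorem~\ref{th:lift}, the map
$$\widehat f(x,y)=\left(e^{2\pi i\alpha}xe^x,\ y+x+xy\right)$$
has finite orbits whenever \eqref{eq:brjuno} fails.
\end{remark}

\begin{remark}
Rib\'on and Rosas \cite{Rib-R} proved that every germ of biholomorphism of $(\C^2,0)$ is the holonomy of a separatrix of a non-degenerate singularity of a holomorphic vector field in $(\C^3,0)$. Hence Theorem~\ref{th:eigenvalues} also determines the eigenvalues of the holonomies with finite orbits of such singularities.
\end{remark}

\begin{remark}
Taking products of the maps $F_\lambda$, we see that any $k$ numbers as in assertion \ref{item:arith}) of Theorem~\ref{th:eigenvalues} are eigenvalues of a germ of $(\C^{2k},0)$ with finite orbits. We do not know if this can always be achieved in dimension $k+1$. In dimension two, the second eigenvalue of all our examples is $1$, and we do not determine which other roots of unity can accompany a given irrational multiplier.
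\end{remark}

\end{document}
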